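\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{enumerate,amssymb,amsmath}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}
\title[Random coefficients selection with bounded instruments]{Treatment effects with random coefficients in the selection equation and bounded instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
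This paper studies the triangular model of Gautier and Hoderlein, where selection into a binary treatment follows a linear index with random coefficients. The instruments vary over an arbitrary open convex set, which can be bounded. Given any closed set of admissible normalized coefficients, the marginal distributions of the potential outcomes are identified if and only if this set contains no always-taker and no never-taker. With a sign restriction, so are their joint distributions with the coefficients. Neither large support nor smoothness is required, and the propensity score can stay arbitrarily close to one half. If the instruments are bounded and always-takers and never-takers are only excluded with probability one, the marginals are identified if and only if the support of the instruments is an ellipsoid. We also give conditions which identify the effects for all individuals who respond to the instruments when others do not.
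\end{abstract}

\maketitle

\section{Introduction}
Instruments are informative about the individuals whose participation they can change. If some individuals are treated at every value of the instruments, or at none, one of their potential outcomes is never observed and population effects cannot be recovered. Under the monotonicity assumption of Imbens and Angrist (1994), this is the only obstacle. The marginal treatment effect is identified over the range of the propensity score, and the average treatment effect (ATE) is identified when this range is the unit interval (Heckman and Vytlacil (2005)).

Gautier and Hoderlein (2015) (GH henceforth) relax monotonicity by giving the selection equation random coefficients. Their main result, their Theorem 3.1, identifies the joint distribution of each potential outcome and the coefficients. It relies on one instrument which moves everybody out of treatment and into it, whatever the values of the other instruments. This is much more than the absence of always-takers and never-takers. The theorem also has a version without large support, but that version is incorrect (see Example 1 in Appendix 1). Later work replaces large support by quasi-analyticity, so that the data can be extrapolated beyond the support.

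We show that, for instruments with convex support, the evident necessary condition is sufficient. The conclusion of GH holds as soon as the support of the coefficients contains no always-taker and no never-taker (Theorem \ref{th:main}). The distribution of the unobservables is otherwise arbitrary, and there need be no value of the instruments near which selection disappears. It is natural to ask whether it is enough that always-takers and never-takers have probability zero. We answer this for every bounded convex support (Theorem \ref{th:ell}). For the joint distribution with the coefficients, it is never enough. For the marginals and the ATE, it is enough exactly when the support is an ellipsoid. Finally, we allow for always-takers and never-takers and identify the effects for all other individuals (Theorem \ref{th:sw}).

\section{The Theoretical Setup}
We write $\PP_A$ and $F_A$ for the distribution and the CDF of $A$, $\ind$ for the indicator function, $B(z,r)$ for an open ball, $\Sp$ for the unit sphere of $\R^{L+1}$, and $A_{2-L}$ for $(A_2,\dots,A_L)$. Signed measures are finite. For a signed measure $\sigma$ on $\Sp$, $|\sigma|$ is its variation and $\check\sigma(E):=\sigma(-E)$. It vanishes on $E$ if $|\sigma|(E)=0$. Unless another measure is named, a.e. refers to the Lebesgue measure. Outcomes are integrable whenever averages are mentioned.

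\subsection{Large support and its substitutes}
Ichimura and Thompson (1998) and Gautier and Kitamura (2013) identify the random coefficients binary choice model with unbounded regressors. Masten (2018) and Gaillac and Gautier (2021) allow for limited variation in the linear model when the coefficients are determined by their moments. Such results apply to a selection equation once an instrument with large support has reduced it to a linear model. Gaillac and Gautier (2021) and Gautier (2020) allow all instruments to be bounded, but place the unknown functions in quasi-analytic classes. Gautier (2020) also weakens the sign restriction. Navjeevan, Pinto and Santos (2023) characterize identification in general potential outcomes models through the closure of the range of an operator. Our conditions are geometric and specific to the present model.

We borrow from the theory of the Radon transform. Lemma \ref{l:ball} is a version for measures of a known description of its null space (Quinto (1983), Estrada and Rubin (2016)). Lemma \ref{l:local} is an instance of the Holmgren-type principle of Boman and Quinto (1987), of which we give a direct proof. Cases (C2) and (C3) of Theorem \ref{th:sw} adapt the support theorems of Helgason (1999) and Strichartz (1982); see Boman and Lindskog (2009) for measures. Ellipsoids are known to be exceptional in the interior problem of tomography (Boman (2021), H\"agg (2026)), and our use of Hankel determinants follows Boman. Related nonuniqueness on bounded sets is found for neural networks by Domingo-Enrich and Mroueh (2021). To our knowledge, the characterizations in Theorems \ref{th:main} and \ref{th:ell}(i) are new.

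\subsection{The model}
We observe $(Y,D,Z)$, where $Z$ has $L\ge2$ coordinates and
\begin{align}
Y&=Y_0+(Y_1-Y_0)D,\label{m1}\\
D&=\ind\{\Theta-\Gamma^\top Z>0\},\qquad(\Theta,\Gamma)\ne0\ \text{a.s.}\label{m2}
\end{align}
Any transformation of the instruments is known and included in $Z$, as GH assume when they drop large support. Covariates can be conditioned on and are omitted.

The \emph{type} of an individual is $T:=(\Theta,\Gamma)/\|(\Theta,\Gamma)\|\in\Sp$. GH maintain the sign restriction $\Gamma_1>0$ a.s., under which $T$ is in one-to-one correspondence with $(\overline\Theta,\overline\Gamma_{2-L}):=(\Theta,\Gamma_{2-L})/\Gamma_1$. We impose it only where stated. For $t=(\theta,\gamma)\in\Sp$, let
$$\ell_t(z):=\theta-\gamma^\top z,\qquad H_z:=\{t\in\Sp:\ \ell_t(z)>0\}.$$
The propensity score is $p(z):=\PP(T\in H_z)$.

A \emph{structure} is a distribution of $(Y_0,Y_1,T,Z)$. A parameter is identified in a class of structures if it takes the same value for any two members with the same distribution of $(Y,D,Z)$.

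\subsection{Identifying assumptions}
The first assumption is maintained throughout.
\begin{ass}\label{a:main}
$Z$ is independent of $(Y_d,T)$ for $d=0,1$, and $\cZ$ is a given nonempty connected open subset of $\supp(\PP_Z)$.
\end{ass}
The second one says that there are no data outside $\cZ$. It is only used to prove failures of identification.
\begin{ass}\label{a:all}
$Z$ has a density and $\PP(Z\in\cZ)=1$.
\end{ass}
\begin{definition}
A type $t$ is an \emph{always-taker} if $\ell_t>0$ on $\cZ$, a \emph{never-taker} if $\ell_t\le0$ on $\cZ$, and a \emph{switcher} otherwise. The set of switchers is $\cC$.
\end{definition}
Switchers include compliers and defiers. Because $\cZ$ is open and connected, $t$ is a switcher if and only if $\ell_t$ has a zero in $\cZ$, and then $\ell_t$ takes both signs on $\cZ$. The always-takers form a closed set and the never-takers are their opposites. Hence $\cC$ is open and $\cC=-\cC$. The switchers of a ball are defined in the same way, with the ball in place of $\cZ$.

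\section{Parameters Based on the Marginal Distributions}
\subsection{A Necessary and Sufficient Condition}
Our main result is the following.
\begin{theorem}\label{th:main}
Let $\cZ$ be convex.
\begin{enumerate}[(i)]
\item In the class of structures such that $\supp(\PP_T)\subseteq\cC$, $F_{Y_0}$ and $F_{Y_1}$ are identified. If one also imposes $\Gamma_1>0$ a.s., then $F_{Y_d,\overline\Theta,\overline\Gamma_{2-L}}$ for $d=0,1$ are identified.
\item Let Assumption \ref{a:all} hold, let $\cK\subseteq\Sp$ be closed and nonempty, and consider the class of structures such that $T\in\cK$ a.s. The pair $(F_{Y_0},F_{Y_1})$ is identified if and only if $\cK\subseteq\cC$. The pair $(\PP_{Y_0,T},\PP_{Y_1,T})$ is identified if and only if $\cK\subseteq\cC$ and $\cK$ contains at most one antipodal pair $\{t,-t\}$.
\end{enumerate}
\end{theorem}
In (i), the support of $T$ does not have to be known. The theorem gives the ATE and the quantile treatment effects. Under the sign restriction, it also gives the versions of these effects conditional on the coefficients which GH introduce, such as $\mathrm{UCATE}(t):=\E[Y_1-Y_0|T=t]$. Convexity cannot be replaced by connectedness (Example 2 in Appendix 1).

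\smallskip
\noindent{\bf Example: A nearly constant propensity score.} Let $\cZ=(-1,1)^2$ and $\Gamma_1=1$. Let $\Theta$ and $\Gamma_2$ be independent and uniform on $[-M/2,M/2]$ and $[-M-1,-M]\cup[M,M+1]$ respectively. Every type in the support makes opposite choices at $(0,3/4)$ and $(0,-3/4)$, so Theorem \ref{th:main}(i) applies, however the outcomes depend on the type. Yet $\Theta-\Gamma_2z_2$ is symmetric with a density bounded by $1/M$. Thus $|p-1/2|\le1/M$ on all of $\cZ$.\hfill$\square$

\subsection{Types Close to Always-takers or Never-takers}
Theorem \ref{th:main} restricts the support of $T$, which is closed. We now only assume that $T\in\cC$ a.s. For bounded $\cZ$, define the \emph{margin}
$$m(t):=\min\Big\{\sup_{z\in\cZ}\ell_t(z),\ -\inf_{z\in\cZ}\ell_t(z)\Big\}.$$
It is continuous and even, and it is positive exactly on $\cC$. For an integer $N\ge0$, let $\cM_N$ be the class of structures such that
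$$\Gamma_1>0\ \text{a.s.},\qquad T\in\cC\ \text{a.s.},\qquad\E[m(T)^{-N}]<\infty.$$
In $\cM_0$ the last condition is void.
\begin{theorem}\label{th:ell}
Let $\cZ$ be bounded and convex, let Assumption \ref{a:all} hold, and let $N\ge0$.
\begin{enumerate}[(i)]
\item $(F_{Y_0},F_{Y_1})$ is identified in $\cM_N$ if and only if $\cZ$ is an ellipsoid. The same holds for the ATE.
\item $\PP_{Y_1,T}$ is not identified in $\cM_N$.
\item If $\cZ$ is an ellipsoid, $\PP_{Y_d,T}$ for $d=0,1$ are identified in $\bigcap_{n\ge0}\cM_n$.
\item There is a nonincreasing function $W:(0,\infty)\to[1,\infty)$, which depends only on $\cZ$, such that $\PP_{Y_d,T}$ for $d=0,1$ are identified in the subclass of $\cM_0$ where $\E[W(m(T))]<\infty$.
\end{enumerate}
\end{theorem}
Sufficiency in (i) is constructive and does not use the sign restriction. For $\cZ=B(0,1)$, the proof exhibits radial weights $\chi_n$ such that
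\begin{equation}\label{e:formula}
\PP(Y_d\in A)=2\lim_{n\to\infty}\int\chi_n(z)\,\PP(Y\in A,D=d|Z=z)\,dz.
\end{equation}

To see why the shape matters, let $\cZ$ be a triangle with barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$, and ignore the sign restriction. Let $J$ and $V$ be independent and uniform on $\{1,2,3\}$ and $(0,1)$. Half of the population is treated when $\lambda_J(Z)>V$ and the other half when $\lambda_J(Z)<V$. Everybody is a switcher, but the two participation rates are $1/3$ and $2/3$ at every $z$. Suppose that $Y_1$ is binary and independent of the type within each group. Success rates $(1,0)$ and $(0,1/2)$ in the two groups then generate the same data, while $\E[Y_1]$ is $1/2$ in one case and $1/4$ in the other.

By (ii) and (iii), on an ellipsoid the finiteness of all moments of $1/m(T)$ identifies the joint distributions and no finite number of them does. For other sets, the function $W$ in (iv) comes from a compactness argument, and we do not determine its optimal growth.

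\subsection{Effects for the Switchers}
When always-takers or never-takers are present, the most one can hope for is to recover UCATE on $\cC$.
\begin{theorem}\label{th:sw}
The probabilities $\PP(Y_d\in A,T\in E)$, for $d=0,1$ and Borel sets $A\subseteq\R$ and $E\subseteq\cC$, are identified under any one of the following conditions.
\begin{enumerate}[(C1)]
\item $\cZ$ is convex and $T\in\cK$ a.s., where $\cK$ is a given closed set without antipodal pair, no connected component of which contains both an always-taker and a never-taker.
\item For some $z_0\in\cZ$ and every $N$, $\int_{B(z_0,\epsilon)}p(z)dz=O(\epsilon^N)$ as $\epsilon\to0$; or the same holds for $1-p$.
\item $\cZ\supseteq I\times U$, where $I$ is an open half-line and $U\subseteq\R^{L-1}$ is open and nonempty, $\Gamma_1>0$ a.s., and $\sum_{k\ge1}\E[\|\overline\Gamma_{2-L}\|^{2k}]^{-1/(2k)}=\infty$.
\end{enumerate}
\end{theorem}
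(C2) bears only on the distribution of the data, and no sign or moment restriction is imposed with it. It holds if nobody participates near one value of the instruments, for instance a prohibitive price. Vanishing to a finite order is not sufficient (Example 3 in Appendix 1). The condition on components in (C1) cannot be dropped (Example 1).

When $\cZ=\R\times U$, every type with $\gamma_1>0$ is a switcher. Then (C3) gives back the large support result of GH, with their exponential moments replaced by a Carleman condition as in the later literature. What (C3) adds is that a half-line is enough, and that identification spreads from it to all switchers of $\cZ$.

\section{Parameters Based on the Joint Distribution}
The analysis of distributional effects in Section 4 of GH starts from the conditional marginals $F_{Y_d|T}$. It is therefore available with bounded instruments. For example, let $G_d:=F_{Y_d|T}(y_d|T)$.
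\begin{corollary}\label{c:joint}
Let $\cZ$ be convex, $\supp(\PP_T)\subseteq\cC$, and $\Gamma_1>0$ a.s. Both bounds in
$$\E[\max\{G_0+G_1-1,0\}]\le F_{Y_0,Y_1}(y_0,y_1)\le\E[\min\{G_0,G_1\}]$$
are identified. If $Y_0$ and $Y_1$ are independent given $T$, then $F_{Y_0,Y_1}(y_0,y_1)=\E[G_0G_1]$ is identified.
\end{corollary}

\section*{Appendix 1: Failures of Identification}
Assumption \ref{a:all} holds in this appendix. Call a signed measure $\sigma\ne0$ on $\Sp$ \emph{invisible} if $\sigma(H_z)=0$ for a.e. $z\in\cZ$. Let $(E_+,E_-)$ be its Hahn decomposition. Take $T$ independent of $Z$ with distribution $|\sigma|/|\sigma|(\Sp)$, and set
\begin{equation}\label{e:pair}
Y_0=0,\qquad Y_1=\ind\{T\in E_+\}\quad\text{or}\quad Y_1=\ind\{T\in E_-\}.
\end{equation}
These two structures generate the same data because $\sigma^+(H_z)=\sigma^-(H_z)$ a.e. on $\cZ$. Their UCATEs differ at almost every type, and their ATEs differ by $\sigma(\Sp)/|\sigma|(\Sp)$.

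\smallskip
\noindent{\bf Example 1.} Let $Z$ be uniform on an open cube $\cZ$. Let $g\ne0$ be a continuous function on $\R^{L-1}$, supported in a cube and orthogonal to the affine functions. Let $\sigma$ have density $g(\overline\gamma)\ind\{|\overline\theta|\le R\}$ in the coordinates $(\overline\theta,\overline\gamma)=(\theta,\gamma_{2-L})/\gamma_1$ of $\{\gamma_1>0\}$. For $R$ large and all $z\in\cZ$,
$$\sigma(H_z)=\int g(\overline\gamma)\,(R-z_1-\overline\gamma^\top z_{2-L})\,d\overline\gamma=0.$$
The structures \eqref{e:pair} have bounded coefficients and satisfy conditions (A1)--(A3), (A4'), (S1) and (S2) of GH. Hence the version of their Theorem 3.1 which uses (A4') fails, and it fails even for switchers.

\smallskip
\noindent{\bf Example 2.} Let $L=2$ and $\cZ=\{z:\ z_1^2<1+z_2^2,\ |z_2|<R\}$, which is connected. Under $\mu_r$, let $(\overline\theta,\overline\gamma)$ be two coordinates of a uniform point on the sphere of radius $r$ in $\R^3$. The one-dimensional projections of this point are uniform on $[-r,r]$. Hence, for $r\ge1$ and $z\in\cZ$,
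$$\mu_r(H_z)=\frac12-\frac{z_1}{2r\sqrt{1+z_2^2}},$$
and $\mu_1-4\mu_2+3\mu_3$ is invisible. Every line $z_1=\overline\theta-\overline\gamma z_2$ meets $\{z_1^2<1+z_2^2\}$. By compactness, the support of this measure lies in $\cC$ for $R$ large.

\smallskip
\noindent{\bf Example 3.} Let $0\in\cZ\subseteq B(0,1)$ and $n\ge1$. For a unit vector $e$, let $\mu_e$ be the distribution of the type when $\Gamma=\pm e$ with equal probabilities and, independently, $-\Theta$ has CDF $x^{2n}$ on $(0,1)$. Then $\mu_e(H_z)=(e^\top z)^{2n}/2$ on $\cZ$. These polynomials span a space of finite dimension, so a combination of the $\mu_e$ over pairwise nonparallel $e$ is invisible. It does not vanish on $\cC$, and in \eqref{e:pair} we have $p(z)=O(\|z\|^{2n})$.

\section*{Appendix 2: Uniqueness Lemmas}
Call a signed measure $\rho$ on $\Sp$ \emph{silent} if $\check\rho=-\rho$ and $z\mapsto\rho(H_z)$ is a.e. constant on $\cZ$.

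An invertible affine change of the instruments acts linearly on $(\theta,\gamma)$. It induces a diffeomorphism of $\Sp$ which commutes with $t\mapsto-t$, and it multiplies $\ell_t$ and $m(t)$ by a positive factor bounded away from zero and infinity. We use such changes freely. We also use the coordinates
$$(s,\omega):=(\theta,\gamma)/\|\gamma\|,$$
with $s=\pm\infty$ when $\gamma=0$. A type is treated at $z$ when $\omega^\top z<s$, and the switchers of $B(0,r)$ are $\{|s|<r\}$. For a polynomial $\pi$ on $\R^L$, define the signed measure
$$\rho_\pi(E):=\int\pi(\omega)\ind\{s\in E\}\,d\rho,\qquad E\subseteq(-1,1).$$

\begin{lemma}\label{l:ball}
Let $\rho$ be silent and $B(0,1)\subseteq\cZ$.
\begin{enumerate}[(a)]
\item If $\pi$ has degree at most $k$, then $\rho_\pi$ has a polynomial density of degree at most $k-2$ (zero if $k\le1$).
\item If, for some $s_0\in[-1,1]$ and every $N$, $|\rho|\{|s|<1,|s-s_0|<\epsilon\}=O(\epsilon^N)$, then $\rho$ vanishes on $\{|s|<1\}$.
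\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} Let $h\in C_c^\infty(\R)$ be even and supported in $[-r,r]$, where $r<1$. Its Fourier transform $\hat h$ is even and entire, so $\xi\mapsto\hat h(\sqrt{\xi^\top\xi})$ is entire on $\mathbb{C}^L$. This function decreases rapidly on $\R^L$. It is bounded by a multiple of $e^{r\|\mathrm{Im}\,\xi\|}$, because $|\mathrm{Im}\sqrt{\xi^\top\xi}|\le\|\mathrm{Im}\,\xi\|$. By the Paley--Wiener--Schwartz theorem, it is the Fourier transform of a radial function $\chi_h\in C_c^\infty(B(0,1))$. If $\pi$ is homogeneous of degree $j$, comparing Fourier transforms shows that the image of $\pi(\partial)\chi_h(z)dz$ under $z\mapsto\omega^\top z$ has density $\pi(\omega)h^{(j)}$. Therefore
\begin{equation}\label{e:proj}
\int\pi(\partial)\chi_h(z)\ind\{\omega^\top z<s\}\,dz=\pi(\omega)\int_{-\infty}^sh^{(j)}(x)\,dx.
\end{equation}

Let $j\ge1$, so that $\pi(\partial)\chi_h$ has integral zero. Integrating \eqref{e:proj} against $\rho$ and using that $\rho(H_z)$ is a.e. constant gives $\int h^{(j-1)}d\rho_\pi=0$. This also holds for odd $h\in C_c^\infty(-1,1)$, since $\pi(\omega)h^{(j-1)}(s)$ is then an even function of the type and $\check\rho=-\rho$. Thus the derivative of order $j-1$ of $\rho_\pi$, as a distribution, is zero. For $\pi=1$, the case $\pi=\|\omega\|^2$ shows that the density is constant. It is also odd, hence zero. This proves (a).

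Under the condition in (b), each polynomial density vanishes to infinite order at $s_0$. So $\rho_\pi=0$ for all $\pi$, and the Stone--Weierstrass theorem gives the result.\hfill$\square$

\begin{lemma}\label{l:spread}
If a silent $\rho$ vanishes on the switchers of one ball contained in $\cZ$, then it vanishes on $\cC$.
\end{lemma}
\noindent{\bf Proof.} Let $O$ be the set of $z\in\cZ$ such that $\rho$ vanishes on the switchers of some ball centered at $z$. If $z\in O$ and $B(z,r)\subseteq\cZ$, Lemma \ref{l:ball}(b) with $s_0=0$ shows that $\rho$ vanishes on the switchers of $B(z,r)$, so $B(z,r)\subseteq O$. Hence $O$ is open and closed in $\cZ$, and $O=\cZ$. Each $t\in\cC$ is a switcher of all balls centered at a zero of $\ell_t$ in $\cZ$. So $\rho$ vanishes in a neighborhood of $t$.\hfill$\square$

\smallskip
The next inequality is related to the theory of fast decreasing polynomials of Ivanov and Totik (1990).
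\begin{lemma}\label{l:poly}
Let $\kappa>0$ and $r:=e^{-16\pi/\kappa}/2$. If a real polynomial $Q$ of degree at most $k$ satisfies $|Q|\le1$ on $[-1,1]$ and $|Q(x)|\le e^{-\kappa kx}$ on $[r,1]$, then $|Q|\le e^{-kr/2}$ on $[-r/2,r/2]$.
\end{lemma}
\noindent{\bf Proof.} Assume $Q\ne0$ and let $f(\zeta):=Q(\sin\zeta)$. The function $e^{ik\zeta}f(\zeta)$ is bounded and holomorphic in the upper half-plane, so the logarithm of its modulus is at most the Poisson integral of its boundary values. By conjugation, for all $\zeta$ with $y:=|\mathrm{Im}\,\zeta|>0$,
$$\log|f(\zeta)|\le ky+\frac y\pi\int_\R\frac{\log|f(x)|}{|x-\zeta|^2}\,dx.$$
We have $\log|f|\le0$ on $\R$. On $[2r,1]$ we have $\sin x\ge x/2\ge r$, so $\log|f(x)|\le-\kappa kx/2$. If $|\zeta|\le2r$, then $|x-\zeta|\le2x$ on this interval, and
$$\log|f(\zeta)|\le ky-\frac{\kappa ky}{8\pi}\log\frac1{2r}=-ky.$$
Since $\log|f|$ is subharmonic, averaging over the circle of radius $r$ centered at $x\in[-r,r]$ gives $\log|f(x)|\le-2kr/\pi\le-kr/2$. Finally, $\sin r\ge r/2$.\hfill$\square$

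\begin{lemma}\label{l:local}
Let $\rho$ be silent, $z_0\in\cZ$, and $\ell_{t_0}(z_0)=0$. If $\ell_t(z_0)\le C\|t-t_0\|^2$ for some $C$ and all $t\in\supp(\rho)$ near $t_0$, then $t_0\notin\supp(\rho)$.
\end{lemma}
\noindent{\bf Proof.} We can take $|\rho|(\Sp)\le1$ and $z_0=0$, so that $t_0$ has coordinates $(0,\omega_0)$. For some $C_1>0$ and all small $\delta$, the points of the support with $|s|<\delta$ and $\|\omega-\omega_0\|<\delta$ satisfy $s\le C_1(s^2+\|\omega-\omega_0\|^2)$. Taking $\delta\le1/(2C_1)$, they satisfy $s\le2C_1\|\omega-\omega_0\|^2$. Points with $|s|<\delta\le\|\omega-\omega_0\|$ satisfy $s\le\|\omega-\omega_0\|^2/\delta$. After a dilation of the instruments, we thus have $B(0,1)\subseteq\cZ$ and, for some $C_2>0$,
\begin{equation}\label{e:side}
s\le C_2\|\omega-\omega_0\|^2\quad\text{on }\supp(\rho)\cap\{|s|<1\}.
\end{equation}

Let $\kappa:=1/(16C_2)$, let $r$ be as in Lemma \ref{l:poly}, and let $\eta:=(r/(4C_2))^{1/2}$. For unit vectors $v$ and $\omega$, set
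$$\pi_{k,v}(\omega):=\Big(\frac{1+v^\top\omega}2\Big)^k=\Big(1-\frac{\|\omega-v\|^2}4\Big)^k\le e^{-k\|\omega-v\|^2/4}.$$
Suppose that $\|v-\omega_0\|<\eta$. At points of the support with $r\le s<1$, \eqref{e:side} gives $s\le2C_2\|\omega-v\|^2+r/2$. So $\|\omega-v\|^2\ge s/(4C_2)$ and $\pi_{k,v}(\omega)\le e^{-\kappa ks}$ there. By Lemma \ref{l:ball}(a),
$$Q_{k,v}(x):=\int\pi_{k,v}(\omega)\ind\{x<s<1\}\,d\rho$$
is a polynomial of degree at most $k$ on $[-1,1]$. It satisfies the conditions of Lemma \ref{l:poly}. Hence $|Q_{k,v}(x)|\le e^{-kr/2}$ for $|x|\le r/2$.

The integral $c_k:=\int\pi_{k,v}(\omega)dv$ over the unit sphere does not depend on $\omega$. It is at least a positive multiple of $k^{-(L-1)/2}$, since $\pi_{k,v}(\omega)\ge3/4$ when $\|\omega-v\|^2\le1/k$. Thus $\pi_{k,v}/c_k$ is an approximate identity. For continuous $\psi$ supported in $\{\|v-\omega_0\|<\eta\}$ and $|x|\le r/2$, we obtain
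$$\int\psi(\omega)\ind\{x<s<1\}\,d\rho=\lim_{k\to\infty}\frac1{c_k}\int\psi(v)Q_{k,v}(x)\,dv=0.$$
Taking differences in $x$ shows that $\rho$ vanishes on $\{|s|<r/2,\ \|\omega-\omega_0\|<\eta\}$.\hfill$\square$

\smallskip
Convexity enters through the last lemma.
\begin{lemma}\label{l:global}
Let $\cZ$ be convex, let $\rho$ be silent, and let $F$ be a compact and relatively open subset of $\supp(\rho)$. If $F$ contains a switcher, then it contains an always-taker and a never-taker. In particular, $\supp(\rho)\subseteq\cC$ implies $\rho=0$.
\end{lemma}
\noindent{\bf Proof.} Since $F$ can be replaced by $-F$, it is enough to find an always-taker. Suppose that there is none. Each $t\in F$ then has $\ell_t(z)<0$ for some $z\in\cZ$. By compactness, we can choose $z^1,\dots,z^n\in\cZ$ such that each $t\in F$ has $\ell_t(z^j)<0$ for some $j$. We include a point at which a switcher in $F$ is treated. Define on $\R^{L+1}$
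$$\Phi_\pm(t):=\sum_{j=1}^n\max\{\pm\ell_t(z^j),0\}^3.$$
These functions are $C^2$ and positively homogeneous of degree 3, and $\Phi_->0$ on $F$. The ratio $\Phi_+/\Phi_-$ has a maximum $\lambda>0$ on $F$, attained at some $t_0$. So $\Phi:=\Phi_+-\lambda\Phi_-$ satisfies $\Phi\le0$ on $F$ and $\Phi(t_0)=0$. Its differential at $t_0$ is
$$t\mapsto\sum_jc_j\ell_t(z^j),\qquad c_j:=3\max\{\ell_{t_0}(z^j),0\}^2+3\lambda\max\{-\ell_{t_0}(z^j),0\}^2.$$
The $c_j$ are nonnegative and their sum $c$ is positive. Hence the differential is $t\mapsto c\,\ell_t(z_0)$, where $z_0:=\sum_jc_jz^j/c$ belongs to $\cZ$ by convexity. Euler's identity gives $c\,\ell_{t_0}(z_0)=3\Phi(t_0)=0$. By Taylor's formula, for $t\in F$,
$$0\ge\Phi(t)=c\,\ell_t(z_0)+O(\|t-t_0\|^2).$$
As $F$ is relatively open in $\supp(\rho)$, Lemma \ref{l:local} gives $t_0\notin\supp(\rho)$, a contradiction.\hfill$\square$

\section*{Appendix 3: Proofs}
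\noindent{\bf A common step.} Take two structures which generate the same data. Fix $d$ and a Borel set $A\subseteq\R$. Let $\nu$ and $\nu'$ be the measure $E\mapsto\PP(Y_d\in A,T\in E)$ under each of them, and let
$$\sigma:=\nu-\nu',\qquad\rho:=\sigma-\check\sigma.$$
By independence, a version of $\PP(Y\in A,D=d|Z=z)$ is $\nu(H_z)$ if $d=1$ and $\nu(\Sp)-\nu(H_z)$ if $d=0$. Hence $\sigma(H_z)=(1-d)\sigma(\Sp)$ for $\PP_Z$-almost all $z$, and so on a dense subset of $\cZ$. By Fubini's theorem, $|\sigma|\{t:\ell_t(z)=0\}=0$ for a.e. $z$. At such a point, $z\mapsto\sigma(H_z)$ is continuous and $\check\sigma(H_z)=\sigma(\Sp)-\sigma(H_z)$. Therefore
\begin{equation}\label{e:red}
\sigma(H_z)=(1-d)\sigma(\Sp),\qquad\rho(H_z)=(1-2d)\sigma(\Sp)\qquad\text{a.e. on }\cZ.
\end{equation}
In particular $\rho$ is silent. We use two consequences.
\begin{enumerate}[(R1)]
\item If $\rho=0$, then $\sigma(\Sp)=0$, so the structures agree on $\PP(Y_d\in A)$.
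\item Suppose that $\sigma$ is concentrated on a set $E$ disjoint from $-E$. Then $\sigma$ is the restriction of $\rho$ to $E$, so it vanishes wherever $\rho$ does.
\end{enumerate}

\medskip
\noindent{\bf Proof of Theorem \ref{th:main}.} In (i), $\supp(\rho)$ lies in the union of the two supports of $T$ and their opposites, hence in $\cC$. Lemma \ref{l:global} gives $\rho=0$. We conclude by (R1), and by (R2) with $E=\{\gamma_1>0\}$.

In (ii), if $\cK\subseteq\cC$, we have again $\sigma=\check\sigma$ and $\sigma(\Sp)=0$. So $\sigma$ is concentrated on $\cK\cap-\cK$. If this set is empty or is one pair $\{t,-t\}$, then $\sigma=0$.

Conversely, if $\cK$ contains a never-taker (resp. an always-taker), let $T$ equal this type a.s. The data then do not depend on $F_{Y_1}$ (resp. $F_{Y_0}$). If $\cK$ contains two distinct pairs $\{t,-t\}$ and $\{u,-u\}$, then $\delta_t+\delta_{-t}-\delta_u-\delta_{-u}$ is invisible and \eqref{e:pair} applies.\hfill$\square$

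\medskip
\noindent{\bf Proof of Theorem \ref{th:ell}.}

\emph{Sufficiency in (i), and (iii).} We can take $\cZ=B(0,1)$; the types remain in a fixed open hemisphere after the affine change. Let $h_n\ge0$ be smooth and even, with integral one and compact support in $\{1-1/n<|x|<1\}$. Let $\chi_n:=\chi_{h_n}$. By \eqref{e:proj} with $\pi=1$, $\int\chi_n(z)\ind\{\omega^\top z<s\}dz$ lies in $[0,1]$ and tends to $1/2$ whenever $|s|<1$. Also $\int\chi_n=1$. Dominated convergence yields \eqref{e:formula} for the version of the conditional probability in the common step. By \eqref{e:red}, this version is a.e. the same for both structures.

In (iii), Markov's inequality gives $|\rho|\{1-\epsilon<s<1\}=O(\epsilon^n)$ for every $n$. Lemma \ref{l:ball}(b) with $s_0=1$ gives $\rho=0$, and (R2) concludes.

\smallskip
\emph{Part (ii).} For $\omega\ne0$, let $(a,b)=(a(\omega),b(\omega))$ be the interval $\{\omega^\top z:z\in\cZ\}$ and let $w_\omega(s):=(s-a)(b-s)$. Take a unit vector $\omega$ with $\omega_1>0$ and a polynomial $Q$ such that $Q(b)=0$ and $w_\omega^N$ divides $Q'$. Let $\sigma_{\omega,Q}$ be the signed measure $-Q'(s)ds$ on the types $\{(s,\omega):a<s<b\}$. These types have margin $\min\{s-a,b-s\}/\sqrt{1+s^2}$. Hence $\int m^{-N}d|\sigma_{\omega,Q}|<\infty$, and
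\begin{equation}\label{e:ridge}
\sigma_{\omega,Q}(H_z)=Q(\omega^\top z)\ \text{ on }\cZ,\qquad\sigma_{\omega,Q}(\Sp)=Q(a).
\end{equation}
For any invisible finite combination of these measures, the structures \eqref{e:pair} belong to $\cM_N$. Now choose $Q'=w_\omega^N$. The polynomials $Q(\omega^\top z)$ have degree $2N+1$, so they are linearly dependent for sufficiently many distinct $\omega$. The corresponding measures are mutually singular. Thus an invisible combination exists.

\smallskip
\emph{Necessity in (i).} Suppose that $F_{Y_1}$ or the ATE is identified in $\cM_N$. By \eqref{e:pair}, every invisible combination of the $\sigma_{\omega,Q}$ has total mass zero. By \eqref{e:ridge}, the assignment $Q(\omega^\top z)\mapsto Q(a(\omega))$ therefore extends to a linear form $\Lambda$ on the polynomials in $z$.

For $\omega\in\R^L$ and $R\in\R[s]$, let $\Lambda_\omega[R]:=\Lambda[R(\omega^\top z)]$, which is a polynomial in $\omega$. If $\omega_1>0$, then $\Lambda_\omega$ is nonzero (take $Q'=w_\omega^N$) and vanishes on the multiples of $w_\omega^{N+1}$. This holds for unit $\omega$ by construction and for the others by scaling. So the ideal $\{R:\ \Lambda_\omega[RS]=0\text{ for all }S\}$ has a generator
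$$P_\omega(s)=(s-a)^i(s-b)^j,\qquad1\le i+j\le2N+2,$$
where $i$ and $j$ may depend on $\omega$. Let $n$ be the largest degree of $P_\omega$ over $\{\omega_1>0\}$. For integers $q\ge0$, define the polynomials
$$J_q(\omega,x):=\det\big(\Lambda_\omega[(x-s)^qs^{k+l}]\big)_{0\le k,l<n}.$$
The form $(R,S)\mapsto\Lambda_\omega[RS]$ is nondegenerate on $\R[s]/(P_\omega)$. Hence $J_0$, which does not depend on $x$, is nonzero at a point of $\{\omega_1>0\}$ exactly when $P_\omega$ has degree $n$. Such points form a dense open subset of this half-space. At them, multiplication by $(x-s)^q$ on $\R[s]/(P_\omega)$ has determinant $P_\omega(x)^q$, so $J_q=J_0P_\omega(x)^q$.

The rational function $P:=J_1/J_0$ is thus such that $J_0P^q$ is a polynomial for every $q$. All powers of its reduced denominator divide $J_0$, so $P$ is a polynomial. Consider the $n+1$ subsets of $\{\omega\ne0:\omega_1\ge0\}$ on which
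$$P(\omega,\cdot)=(\cdot-a)^i(\cdot-b)^{n-i},\qquad i=0,\dots,n.$$
They are relatively closed, they are disjoint because $a<b$, and their union is dense. By connectedness, one of them is the whole set.

By Newton's identities, $ia+(n-i)b$ and $ia^2+(n-i)b^2$ are polynomials in $\omega$ on this set. Being positively homogeneous, they are a linear and a quadratic form. Since $L\ge2$, there is $\omega\ne0$ with $\omega_1=0$. Adding the values of the linear form at $\omega$ and $-\omega$, and using $a(-\omega)=-b(\omega)$, gives $(n-2i)(b-a)=0$. So $n=2i$. Thus $a+b$ is linear and $a^2+b^2$ is quadratic, on the half-space and, by symmetry, on $\R^L$. Then $(b-a)^2=2(a^2+b^2)-(a+b)^2$ is a positive definite quadratic form. The support function $b=(a+b)/2+(b-a)/2$ of $\cZ$ is therefore that of an ellipsoid.

\smallskip
\emph{Part (iv).} Let $(\psi_j)$ be dense in $C(\Sp)$. We claim that for each $n\ge1$ there is $\eta_n>0$ such that every silent $\rho$ with $|\rho|(\Sp)\le1$ and $|\rho|\{m<1/n\}\le\eta_n$ satisfies $|\int\psi_jd\rho|\le1/n$ for $j\le n$.

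Otherwise, a sequence of silent measures has a nonzero weak-$*$ limit supported in $\{m\ge1/n\}\subseteq\cC$. An odd measure is silent exactly when it annihilates the continuous functions $t\mapsto\int\chi(z)\ind\{\ell_t(z)>0\}dz$, where $\chi\in C_c^\infty(\cZ)$ has integral zero. So the limit is silent, which contradicts Lemma \ref{l:global}.

Let $W(x):=\max(\{1\}\cup\{1/\eta_n:n<1/x\})$. For two structures in the stated class, $\rho$ is concentrated on $\cC$ and $\int W(m)d|\rho|<\infty$. Rescale $\rho$ so that this integral is at most one. The claim then applies for every $n$, so $\rho=0$. We conclude by (R2).\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{th:sw}.} In each case we show that $\rho$ vanishes on $\cC$ and apply (R2).

\emph{Case (C1).} Take $E=\cK$. The support of $\rho$ is symmetric and lies in the union of the disjoint compact sets $\cK$ and $-\cK$. Suppose that it contains a switcher $t$, which we can take in $\cK$. The component of $t$ in $\cK$ misses the closed set of always-takers or that of never-takers. A component of a compact metric space is the intersection of the open and closed subsets which contain it. So one such subset $\cK'$ of $\cK$ misses the same closed set. Then $F=\supp(\rho)\cap\cK'$ contradicts Lemma \ref{l:global}.

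\emph{Case (C2).} We treat $p$, the case of $1-p$ being symmetric, and take $z_0=0$ and $B(0,1)\subseteq\cZ$. By \eqref{e:red} with $A=\R$, both structures have the same $p$ a.e. on $\cZ$. A type with $s>-\epsilon/2$ is treated on a subset of $B(0,\epsilon)$ whose volume is at least a fixed positive multiple of $\epsilon^L$. Under both structures, $\{s>-\epsilon/2\}$ thus has probability $O(\epsilon^N)$ for every $N$. So we can take $E=\{s<0\}$. Lemma \ref{l:ball}(b) with $s_0=0$ and Lemma \ref{l:spread} show that $\rho$ vanishes on $\cC$.

\emph{Case (C3).} Take $E=\{\gamma_1>0\}$, with coordinates $(\overline\theta,\overline\gamma)$, and let $V_u:=\overline\theta-\overline\gamma^\top u$. For $\psi\in C_c^\infty(I)$, \eqref{e:red} gives
$$\int\psi(V_u)\,d\sigma=\int\psi'(x)\,\sigma(H_{(x,u)})\,dx=0$$
for a.e. $u\in U$, hence for all $u\in U$ by continuity. All moments of $\overline\gamma$ are finite, so we can differentiate in $u$. This gives $\int\overline\gamma^\alpha\psi^{(|\alpha|)}(V_u)d\sigma=0$ for every multi-index $\alpha$. The image of $\overline\gamma^\alpha\sigma$ under $V_u$ therefore has a polynomial density on $I$. It is a finite measure and $I$ is unbounded, so this density is zero.

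For each Borel set $I'\subseteq I$, the restrictions of $\nu$ and $\nu'$ to $\{V_u\in I'\}$ thus give $\overline\gamma$ the same moments. By Carleman's theorem, a finite positive measure on $\R$ whose moments $M_k$ satisfy $\sum_kM_{2k}^{-1/(2k)}=\infty$ is determined by them. Applied to each linear form in $\overline\gamma$ and combined with the Cram\'er--Wold theorem, this shows that the two restrictions give $\overline\gamma$ the same distribution. Since $(V_u,\overline\gamma)$ is a system of coordinates on $E$, $\sigma$ vanishes on the open set $\{V_u\in I\}$.

As $u$ ranges over $U$, these sets cover the switchers in $E$ of any ball contained in $I\times U$. Hence $\rho$ vanishes on the switchers of such a ball, and Lemma \ref{l:spread} applies.\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary \ref{c:joint}.} Theorem \ref{th:main}(i) identifies $\PP_T$ and $F_{Y_d|T}$. As in GH, apply the Fr\'echet--Hoeffding bounds, or independence, conditionally on $T$ and take expectations.\hfill$\square$

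\end{document}
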